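\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ra}{\rho_{\mathrm a}}
\newcommand{\rp}{\rho_{\mathrm p}}
\newcommand{\hh}{\mathfrak h}

\begin{document}
\title{Diffusion and large deviations in a tight binding band\\ with general repeated interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf\noindent Abstract.}
A particle on $\Z^d$ moves in a constant field and meets a sequence of identical atoms, to which it is coupled by an arbitrary translation invariant Hamiltonian of finite range. We prove a large deviation principle for its position, for every field and every coupling. The rate function is a min-max over cycles in complex momentum space and need not be convex. We also find the necessary and sufficient arithmetic condition on the field for the central limit theorem to hold for all couplings.

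\section{Introduction}

Bruneau, De Bi\`evre and Pillet \cite{BDP} showed that repeated interactions with thermal two-level atoms turn the Bloch oscillations of a tight binding electron into drift and diffusion. Their main result (\cite[Theorem 3.1]{BDP}, reviewed in \cite{BJM}) consists of a central limit theorem (CLT), the asymptotics of two moments, and a large deviation principle (LDP). It concerns one dimension, a non-zero field, and one coupling of rotating wave type, for which a conservation law reduces the dynamics to a classical random walk. It is natural to ask what remains when the model is no longer solvable.

We answer this question in any dimension, for all finite range translation invariant couplings and all fields. The LDP always holds, under a condition on the initial state which is also necessary. The CLT holds for all couplings exactly when the field satisfies an explicit arithmetic condition, which is much weaker than a Diophantine one.

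Several earlier results are close to ours. For translation invariant quantum walks with decoherence and no field, Ahlbrecht, Vogts, Werner and Werner \cite{AVWW} obtained ballistic and diffusive limit laws from characteristic functions, and we use their method. Limit theorems for homogeneous open quantum walks are in \cite{CGM}, and drift and diffusion for a weakly coupled phonon bath in \cite{DRFS}. Sensitivity of transport to the arithmetic of a frequency is known for kicked systems and driven bands \cite{DF}, electric quantum walks \cite{CRW} and quasi-periodic random walks \cite{DFS}. For unitary lattice dynamics, Cedzich, Joye, Werner and Werner \cite{CJWW} proved a large deviation upper bound with a convex rate function (see \cite{ACS} for rational fields). They do not treat lower bounds, and they point out that their bound is empty on the convex hull of the propagation region. For a single band, the case of our theorem without atoms or field gives the exact rate everywhere.

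Our lower bound rests on the Morse theoretic form of the saddle point method, which is due to Pham \cite{Ph} and others and has been developed in analytic combinatorics \cite{DHP,BMP}. Its usual hypotheses, non-degenerate saddles and no critical points at infinity, are not available for a general coupling. We avoid them by observing that an LDP leaves room to perturb the phase, and by applying Struwe's monotonicity trick \cite{St} to the perturbation.

Section~\ref{s:model} describes the model and Section~\ref{s:results} states the results. Sections~\ref{s:one} and~\ref{s:rep} deal with one interaction and with repeated interactions. The two theorems are proved in Sections~\ref{s:main} and~\ref{s:res}.

\section{Description of the model}\label{s:model}

The particle has Hilbert space $\ell^2(\Z^d)$, position $X$ and translations $T^y|x\rangle=|x+y\rangle$. We use the Fourier transform $\psi\mapsto\sum_x\psi(x)\e^{-\ii x\cdot\xi}$ and the normalized measure $\dd\xi$ on $\T^d=\R^d/(2\pi\Z)^d$, so that $X=\ii\nabla$ and $T^y=\e^{-\ii y\cdot\xi}$. Each atom has Hilbert space $\C^N$ and is in a given state $\ra$ when its interaction starts.

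Fix a finite set $S=-S\subset\Z^d$ which contains $0$ and generates $\Z^d$. Let $\ell(k)$ be the least number of elements of $S$ with sum $k$. A \emph{coupling} is a family $h=(h_y)_{y\in S}$ of $N\times N$ matrices with $h_{-y}=h_y^*$. Couplings form a finite dimensional real vector space $\hh$, with norm $|h|=\sum_y\|h_y\|$. For a force $F\in\R^d$, the Hamiltonian of the particle and one atom is
$$
H=\sum_{y\in S}T^y\otimes h_y-F\cdot X=h(\xi)-F\cdot X,\qquad h(\xi)=\sum_{y\in S}h_y\e^{-\ii y\cdot\xi}.
$$
Thus $h$ contains the band energy, the atomic energy and the interaction. Each interaction lasts a time $\tau>0$ and changes the state of the particle by
$$
\mathcal L(\rho)=\tr_{\C^N}\,\e^{-\ii\tau H}(\rho\otimes\ra)\e^{\ii\tau H}.
$$
For an initial state $\rp$, let $\mu_n$ be the law of $X$ in the state $\mathcal L^n(\rp)$. Let $\nu$ be the law of $\xi$ in the state $\rp$. It is absolutely continuous.

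The model of \cite{BDP} has $d=1$, $N=2$, $S=\{0,\pm1\}$ and
\begin{equation}\label{BDP}
h(\xi)=2-2\cos\xi+Eb^*b+\lambda(\e^{-\ii\xi}b^*+\e^{\ii\xi}b),\qquad \ra\propto\e^{-\beta Eb^*b},
\end{equation}
where $b=|0\rangle\langle1|$.

Points of the complex Brillouin zone $M=\C^d/(2\pi\Z)^d$ will be written $\zeta=\xi+\ii\eta/2$. Define the invertible matrices $W_t(\zeta)$ by
$$
\ii\partial_tW_t(\zeta)=h(\zeta+Ft)W_t(\zeta),\qquad W_0=1,
$$
and set
$$
W=W_\tau,\qquad K(\zeta)=W(\zeta)\ra^{1/2},\qquad A=\ii W^{-1}\nabla W.
$$
We regard $K(\zeta)$ as a vector for the Hilbert--Schmidt scalar product, which is antilinear in its first argument. It is holomorphic on $M$, never vanishes, and has norm $1$ on $\T^d$. The mean $v(\xi)$ and the covariance $\Sigma(\xi)$ of one step are defined by
$$
v=\tr\ra A,\qquad s\cdot\Sigma s=\tr\ra(s\cdot A)^2-(s\cdot v)^2\quad(s\in\R^d).
$$

Let $\omega=\tau F$, and let $G$ be the closure of $\Z\omega$ in $\T^d$. The field is \emph{non-resonant} if $G=\T^d$, that is, if $k\cdot\omega\notin2\pi\Z$ for all $k\in\Z^d\setminus\{0\}$. For $f$ continuous on $\T^d$ or $M$, equidistribution in $G$ gives
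\begin{equation}\label{birk}
\frac1n\sum_{j=0}^{n-1}f(\zeta+j\omega)\longrightarrow\bar f(\zeta):=\int_Gf(\zeta+g)\,\dd g,
\end{equation}
locally uniformly in $\zeta$ and in any parameter on which $f$ depends continuously. We write $v_n(\xi)=\sum_{j<n}v(\xi+j\omega)$, and define $\Sigma_n$ in the same way.

\section{Results and discussion}\label{s:results}

With $\|t\|_\T=\operatorname{dist}(t,2\pi\Z)$, the arithmetic condition is
\begin{equation}\tag{A}\label{A}
\lim_{k\in\Z^d,\ |k|\to\infty}\ \ell(k)^2\,\|k\cdot\omega\|_\T^{1/\ell(k)}=\infty .
\end{equation}
It implies that the field is non-resonant. We shall see that it also implies, for every $h$ and $\ra$,
\begin{equation}\tag{C}\label{C}
\bar v\text{ and }\bar\Sigma\text{ are constant},\qquad\sup_\xi|v_n(\xi)-n\bar v|=o(\sqrt n).
\end{equation}
The model is called \emph{aperiodic} if, for all $\xi\in\T^d$ and $s\in\T^d\setminus\{0\}$, there is $g\in G$ such that $K(\xi+g)$ and $K(\xi+g-s)$ are not parallel.

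To define the rate function, let $\mathcal C$ be the set of smooth singular $d$-cycles in $M$, with integer coefficients, which are homologous to $\T^d$. Write $|\Gamma|$ for the support of a chain $\Gamma$. For $V:M\to\R$ continuous, put
$$
c(V)=\inf_{\Gamma\in\mathcal C}\ \max_{|\Gamma|}V .
$$
For $x\in\R^d$ we then set
\begin{equation}\label{rate}
u(\zeta)=\int_G\log\|K(\zeta+g)\|^2\,\dd g,\qquad u_x(\zeta)=u(\zeta)-x\cdot\eta,\qquad I(x)=-c(u_x).
\end{equation}

\begin{theorem}\label{t:main}
Let $d$, $F$, $h$, $\ra$ and $\rp$ be arbitrary.
\begin{enumerate}
\item The law of $x/n$ under $\mu_n$ converges weakly to the law of $\bar v(\xi)$ under $\nu$.
\item Assume \eqref{A}, or only \eqref{C}. Then the law of $(x-n\bar v)/\sqrt n$ under $\mu_n$ converges weakly to the centered Gaussian law with covariance $\bar\Sigma$. If $\tr|X|^2\rp<\infty$, its first and second moments converge as well. If the model is aperiodic, then $\bar\Sigma>0$ and, with $\gamma$ the density of the limit law,
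$$
\lim_{n\to\infty}\ \sup_{x\in\Z^d}\Big|n^{d/2}\mu_n(\{x\})-\gamma\Big(\frac{x-n\bar v}{\sqrt n}\Big)\Big|=0 .
$$
\item The function $I:\R^d\to[0,\infty]$ has compact sublevel sets. The LDP
$$
-\inf_{\operatorname{int}J}I\le\liminf_{n\to\infty}\frac{\log\mu_n(nJ)}n\le\limsup_{n\to\infty}\frac{\log\mu_n(nJ)}n\le-\inf_{\operatorname{cl}J}I
$$
holds for all Borel sets $J\subset\R^d$ if and only if $\tr\e^{a|X|}\rp<\infty$ for all $a>0$.
\end{enumerate}
\end{theorem}

Condition \eqref{A} cannot be weakened. Say that the motion is \emph{diffusive} if, for some $w\in\R^d$, the laws of $(x-nw)/\sqrt n$ under $\mu_n$ form a tight sequence.

\begin{theorem}\label{t:sharp}
Assume that $\ra$ is not a multiple of the identity and that \eqref{A} fails.
\begin{enumerate}
\item There is a set of couplings $h\in\hh$ of positive Lebesgue measure for which the motion of a particle started at the origin is not diffusive.
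\item If the lower limit of the expression in \eqref{A} is $0$, then for almost every $h\in\hh$ there is no initial state for which the motion is diffusive.
\end{enumerate}
\end{theorem}

For such $\ra$, the CLT therefore holds for all couplings if and only if \eqref{A} holds. For nearest neighbours in one dimension, \eqref{A} reads $k^2\|k\omega\|_\T^{1/k}\to\infty$. It is true if $\|k\omega\|_\T\ge k^{-(2-\epsilon)k}$ for some $\epsilon>0$ and all large $k$, hence for almost every field. It is false if $\|k\omega\|_\T\le k^{-2k}$ infinitely often.

The next result describes the rate function. Let $e(\eta)=\max_\xi u(\xi+\ii\eta/2)$, and let $e^*$ be its Legendre--Fenchel transform.

\begin{proposition}\label{p:rate}
The zero set of $I$ is $\bar v(\T^d)$, and the closed convex envelope of $I$ is $e^*$. If $u$ does not depend on $\xi$, in particular if the field is non-resonant, then $I=e^*$.
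\end{proposition}

For $N=1$ and $F=0$, $e^*$ is the rate function in the upper bound of \cite{CJWW}.

\medskip\noindent{\bf The model of \cite{BDP}.}
For \eqref{BDP} one has $W(\zeta)=\e^{-\ii\vartheta(\zeta)}\e^{-\ii\zeta b^*b}W^0\e^{\ii\zeta b^*b}$, where $\vartheta(\zeta)=\int_0^\tau(2-2\cos(\zeta+Ft))\dd t$. The unitary matrix $W^0$ is constant, and its off-diagonal entries have squared modulus
$$
p=4\lambda^2\omega_0^{-2}\sin^2(\omega_0\tau/2),\qquad\omega_0^2=(E-F)^2+4\lambda^2 .
$$
With $p_\pm=p/(1+\e^{\mp\beta E})$ and $e_0(\eta)=\log(1-p+p_+\e^\eta+p_-\e^{-\eta})$, we get
$$
v=p_+-p_-+\vartheta',\qquad\Sigma=p-(p_+-p_-)^2,\qquad\log\|K\|^2=e_0(\eta)+2\im\vartheta .
$$
If $F>0$, then $\vartheta(\zeta)=2\tau-2F^{-1}(\sin(\zeta+\omega)-\sin\zeta)$, and the sums along orbits telescope. Hence \eqref{C} holds and $I=e_0^*$, which recovers the CLT, the moments and the LDP of \cite{BDP}. The model is aperiodic for $0<p<1$, so we also obtain the local limit theorem. If $F=0$, the LDP still holds and $e(\eta)=e_0(\eta)+4\tau|\sinh(\eta/2)|$.

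By Theorem~\ref{t:sharp}, the validity of the CLT at \emph{all} $F>0$ is special to this coupling. If $\beta E\ne0$ and $\tau F\in2\pi\mathbb Q$, almost every perturbation of \eqref{BDP} destroys it.

\medskip\noindent{\bf A non-convex rate function.}
Take $d=2$, $F=0$, $\tau=1$, $\ra=|0\rangle\langle0|$ and
$$
h(\xi)=\cos\xi_1\,(-2+\e^{-\ii\xi_2}b^*+\e^{\ii\xi_2}b).
$$
Then $\bar v(\xi)=(2\sin\xi_1,\sin^2(\cos\xi_1))$, so $I(\pm2,0)=0<I(0,0)$. In particular, Part 3 of Theorem~\ref{t:main} cannot be obtained from the G\"artner--Ellis theorem.

\medskip
We do not treat several bands, nor atoms which exchange momentum with the particle. The latter are the subject of an open problem in \cite{BJM}.

\section{Interaction with a single atom}\label{s:one}

Since $\e^{-\ii tF\cdot X}h(\xi)\e^{\ii tF\cdot X}=h(\xi+Ft)$, the propagator is
\begin{equation}\label{prop}
\e^{-\ii\tau H}=\e^{\ii\omega\cdot X}W(\xi).
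\end{equation}
On $\T^d$ we have $\langle K,\ii\nabla K\rangle=v$ and $\|s\cdot(\ii\nabla-v)K\|^2=s\cdot\Sigma s$. Put
$$
m(\xi,s)=\langle K(\xi+s/2),K(\xi-s/2)\rangle .
$$
Then $|m|\le1$ and $m(\xi,-s)=\overline{m(\xi,s)}$. The argument of $m$ is therefore odd in $s$, and Taylor's formula gives, uniformly in $\xi$,
\begin{equation}\label{taylor}
\log m(\xi,s)=\ii s\cdot v(\xi)-\tfrac12s\cdot\Sigma(\xi)s+O(|s|^3).
\end{equation}

We need the size of the coefficients in $v(\xi)=\sum_k\hat v(k)\e^{-\ii k\cdot\xi}$. They are entire functions of $h$ on the complexification $\hh_\C$ of $\hh$, which consists of all families $(h_y)_{y\in S}$. Real and imaginary parts of $h$ refer to $\hh_\C=\hh+\ii\hh$.

\begin{lemma}\label{l:four}
Write $\ell=\ell(k)$.
\begin{enumerate}
\item There is $C$ such that $|\hat v(k)|\le(C|h|)^\ell\e^{2\tau|\im h|}/\ell!$ for all $k\neq0$ and $h\in\hh_\C$.
\item If $\ra$ is not a multiple of the identity and $\ell\ge3$, then $h\mapsto\hat v(k)$ is not identically zero.
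\item If moreover the field is non-resonant, there are $c_0>0$ and compact sets $\mathcal K_R\subset\hh_\C$, $R\ge1$, such that $\max_{\mathcal K_R}|\hat v(k)|\ge(c_0R)^{\ell-1}/\ell!$ whenever $\ell\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The equation for $W_t$ gives $A=\int_0^\tau W_t^{-1}\nabla h(\xi+Ft)W_t\,\dd t$ and $\|W_t^{\pm1}\|\le\e^{t|\im h|}$ for real $\xi$. Insert $\ell-1$ times the identity
$$
W_t^{-1}BW_t=B+\ii\int_0^tW_s^{-1}[h(\xi+Fs),B]W_s\,\dd s .
$$
The terms which no longer contain $W$ have at most $\ell-1$ factors $h$ or $\nabla h$, so they do not contribute to the frequency $k$. The remainder is bounded by $C|h|(2|h|)^{\ell-1}\tau^\ell\e^{2\tau|\im h|}/\ell!$.

2. Choose orthonormal vectors $e_1,e_2$ with $r=\langle e_2,\ra e_1\rangle\ne0$, and let $\sigma_{ij}=|e_i\rangle\langle e_j|$. Write a shortest representation of $k$ as $k=y_0+\sum_ym_yy$, with $y_0,y\in S\setminus\{0\}$ and $\sum_ym_y=\ell-1$. Consider the complex coupling
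$$
h(\xi)=\Big(E+y_0\cdot F+\sum_{y\in S\setminus\{0\}}\alpha_y\e^{-\ii y\cdot\xi}\Big)\sigma_{11}+\e^{-\ii y_0\cdot\xi}\sigma_{12},
$$
with $E\in\R$ and $\alpha_y\in\C$. Set
\begin{gather*}
a_y(t)=\int_0^t\e^{-\ii y\cdot Fs}\dd s,\qquad
\theta_t=(E+y_0\cdot F)t+\sum_y\alpha_y\e^{-\ii y\cdot\xi}a_y(t),\\
J_t=\int_0^t\e^{\ii\theta_s-\ii y_0\cdot(\xi+Fs)}\dd s .
\end{gather*}
Then $W_t=\e^{-\ii\theta_t\sigma_{11}}(1-\ii J_t\sigma_{12})$, whence
$$
A=\nabla\theta_\tau\,\sigma_{11}-\ii\sigma_{12}\int_0^\tau(y_0+\nabla\theta_\tau-\nabla\theta_t)\,\e^{\ii\theta_t-\ii y_0\cdot(\xi+Ft)}\dd t .
$$
The first term is linear in $\alpha$. Expanding the second, we find in multi-index notation that the coefficient of $\alpha^m$ in $\hat v(k)$ is
\begin{equation}\label{coef}
\frac{\ii^{\ell-2}r}{m!}\int_0^\tau\e^{\ii Et}w(t)a(t)^m\,\dd t,\qquad w(t)=k-\sum_ym_y\,y\,\frac{a_y(\tau)}{a_y(t)} .
\end{equation}
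As $t\to\tau$, $w(t)$ tends to $y_0+\sum_{y:\,a_y(\tau)=0}m_yy$. This is a non-empty partial sum of a shortest representation, so it is not zero. Hence $wa^m$ does not vanish identically, and \eqref{coef} is non-zero for some $E$.

3. Now $y\cdot F\ne0$ and $a_y(\tau)\ne0$ for all $y\in S\setminus\{0\}$, so $w(\tau)=y_0$. Let
$$
\Pi=\prod_{y:\,m_y>0}a_y,\qquad f=\Pi\,(y_0\cdot w),\qquad q=2\Pi f'+f\sum_ym_ya_y'\,\Pi/a_y .
$$
The function $q$ is a linear combination of exponentials $\e^{\ii Et}$ with coefficients $O(\ell^2)$, where $E$ ranges over a finite set $\mathcal E\subset\R$ independent of $k$. We have $(f^2a^m)'=q\,(y_0\cdot w)\,a^m$ and $a(0)^m=0$. Therefore
$$
\int_0^\tau q\,(y_0\cdot w)\,a^m\,\dd t=|y_0|^4\,\Pi(\tau)^2a(\tau)^m .
$$
The right side has modulus at least $c_1^\ell$, with $c_1>0$ independent of $k$. So for some $E\in\mathcal E$ the integral in \eqref{coef} has norm at least $c_1^\ell/(C\ell^2)$. Let $\mathcal K_R$ consist of the above couplings with $y_0\in S\setminus\{0\}$, $E\in\mathcal E$ and all $|\alpha_y|\le R$. Cauchy's inequality and $m!\le\ell!$ give the claim.
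\end{proof}

\section{Repeated interaction dynamics}\label{s:rep}

Diagonalize $\rp=\sum_jr_j|\psi_j\rangle\langle\psi_j|$, and let $\varphi(\xi)=(\sqrt{r_j}\,\hat\psi_j(\xi))_j\in\ell^2$. The momentum kernel of $\rp$ is $\langle\varphi(\xi'),\varphi(\xi)\rangle$, and $\dd\nu=\|\varphi\|^2\dd\xi$. Define
$$
K_n(\zeta)=\bigotimes_{j=0}^{n-1}K(\zeta+j\omega),\qquad\Psi_n(\xi)=\varphi(\xi)\otimes K_n(\xi).
$$
By \eqref{prop}, $\mathcal L$ multiplies momentum kernels by $\langle K(\xi'),K(\xi)\rangle$ and then shifts both variables by $\omega$. So $\e^{-\ii n\omega\cdot X}\mathcal L^n(\rp)\e^{\ii n\omega\cdot X}$ has kernel $\langle\Psi_n(\xi'),\Psi_n(\xi)\rangle$, and
\begin{equation}\label{mun}
\mu_n(\{x\})=\|\Psi_{n,x}\|^2,\qquad\Psi_{n,x}=\int_{\T^d}\e^{\ii x\cdot\xi}\Psi_n(\xi)\,\dd\xi .
\end{equation}
By Parseval's identity, the characteristic function of $\mu_n$ is
\begin{equation}\label{chi}
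\chi_n(s)=\int_{\T^d}\langle\varphi(\xi+s/2),\varphi(\xi-s/2)\rangle\prod_{j=0}^{n-1}m(\xi+j\omega,s)\,\dd\xi .
\end{equation}
As $s\to0$, the first factor tends to $\|\varphi\|^2$ in $L^1$. Together with \eqref{taylor} and \eqref{birk}, this gives the following.

\begin{lemma}\label{l:char}
As $n\to\infty$, locally uniformly in $s\in\R^d$,
$$
\chi_n(s/n)\to\int\e^{\ii s\cdot\bar v}\,\dd\nu,\qquad
\chi_n(s/\sqrt n)-\int\e^{\ii s\cdot v_n/\sqrt n-s\cdot\bar\Sigma s/2}\,\dd\nu\to0 .
$$
\end{lemma}

By \eqref{birk} we also have $n^{-1}\log\|K_n\|^2\to u$ locally uniformly on $M$. If $\rp$ has all exponential moments, $\varphi$ is holomorphic on $M$. It then does not vanish on any open subset of a torus $\T^d+\ii\eta/2$, and so
\begin{equation}\label{cgf}
\frac1n\log\int\e^{\eta\cdot x}\dd\mu_n(x)=\frac1n\log\int_{\T^d}\|\Psi_n(\xi+\ii\eta/2)\|^2\dd\xi\longrightarrow e(\eta).
\end{equation}

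\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{Drift and diffusion}

Part 1 is the first limit in Lemma~\ref{l:char}.

Assume \eqref{A}. Then $G=\T^d$, so $\bar v$ and $\bar\Sigma$ are constant. Summing geometric series gives
$$
\frac{|v_n-n\bar v|}{\sqrt n}\le\sum_{k\ne0}|\hat v(k)|\min\Big(\sqrt n,\frac{\pi}{\sqrt n\,\|k\cdot\omega\|_\T}\Big).
$$
Each term tends to $0$ and is at most $\sqrt\pi\,|\hat v(k)|\,\|k\cdot\omega\|_\T^{-1/2}$. By Lemma~\ref{l:four}, this is at most $\sqrt\pi\,\big(\e C|h|/(\ell\,\|k\cdot\omega\|_\T^{1/(2\ell)})\big)^\ell$ with $\ell=\ell(k)$, which is summable by \eqref{A}. Dominated convergence yields \eqref{C}.

Under \eqref{C}, the CLT is the second limit in Lemma~\ref{l:char}. If $\tr|X|^2\rp<\infty$, then $\nabla\varphi\in L^2$ and
$$
s\cdot(\ii\nabla-n\bar v)\Psi_n=(\ii s\cdot\nabla\varphi)\otimes K_n+\varphi\otimes s\cdot(\ii\nabla-n\bar v)K_n .
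$$
The first term is bounded in $L^2$. Since $K_n$ is a tensor product of unit vectors,
$$
\|s\cdot(\ii\nabla-n\bar v)K_n\|^2=s\cdot\Sigma_ns+(s\cdot(v_n-n\bar v))^2=n\,s\cdot\bar\Sigma s+o(n).
$$
So the second moments converge, and hence so do the first.

Assume in addition that the model is aperiodic. If $s\cdot\bar\Sigma s=0$, then $s\cdot\Sigma s\equiv0$, so $s\cdot\nabla K$ is everywhere parallel to $K$. Then $K(\xi-ts)$ is parallel to $K(\xi)$ for all $t$ and $\xi$, which forces $s=0$. Thus $\bar\Sigma>0$.

By \eqref{chi}, $|\chi_n(s)|\le\sup_\xi\prod_{j<n}|m(\xi+j\omega,s)|$. By \eqref{taylor}, there are $\delta,\kappa>0$ such that this is at most $\e^{-\kappa n|s|^2}$ for $|s|\le\delta$ and $n$ large. For the other $s\in[-\pi,\pi]^d$, the $G$-average of $1-|m|^2$ is continuous and positive, hence bounded below. So $|m|^2\le\e^{-(1-|m|^2)}$ and \eqref{birk} show that $\chi_n(s)$ is exponentially small, uniformly in these $s$. Fourier inversion and dominated convergence give the local limit theorem.

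\subsection{The upper bound and the moment condition}

The function $I(x)=\sup_\Gamma\min_{|\Gamma|}(x\cdot\eta-u)$ is a supremum of continuous functions, so it is lower semicontinuous. The cycles $\T^d+\ii\eta/2$ give $I\ge e^*$. Since $e(0)=0$ and $e$ is continuous, $I\ge0$ and $I(x)/|x|\to\infty$ as $|x|\to\infty$. In particular the sublevel sets of $I$ are compact.

Suppose that $\rp$ has all exponential moments. By Stokes' theorem, we may integrate over any $\Gamma\in\mathcal C$ in \eqref{mun}, with the form $\dd\zeta=(2\pi)^{-d}\dd\zeta_1\wedge\dots\wedge\dd\zeta_d$. Let $B(x,\delta)$ be the ball of center $x$ and radius $\delta$. Then $nB(x,\delta)$ contains $O(n^d)$ lattice points, and so
$$
\limsup_{n\to\infty}\frac1n\log\mu_n(nB(x,\delta))\le\max_{|\Gamma|}u_x+\delta\max_{|\Gamma|}|\eta| .
$$
This gives the upper bound for compact sets. By \eqref{cgf} the laws are exponentially tight, so it holds for closed sets.

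Conversely, suppose that the upper bound holds, and fix $a>0$. We have $\varphi=L_n\Psi_n$, where $L_n(\xi)=1\otimes\langle K_n(\xi),\cdot\,\rangle$ has norm $1$. The function $L_n$ extends holomorphically to $M$, with norm at most $C_a^n$ for $|\im\zeta|\le a$. Its Fourier coefficient of index $y$ thus has norm at most $C_a^n\e^{-a|y|}$. Splitting $\Psi_n$ into its parts with $|x|\ge Rn$ and $|x|<Rn$, we get
$$
\mu_0(|x|\ge2Rn)^{1/2}\le\mu_n(|x|\ge Rn)^{1/2}+C_a^n\sum_{|y|\ge Rn}\e^{-a|y|}.
$$
Since $I$ is superlinear, we can fix $R$ such that both terms are at most $\e^{-aRn/2}$ for large $n$. Hence $\mu_0(|x|\ge r)=O(\e^{-ar/2})$. As $a$ is arbitrary, $\rp$ has all exponential moments.

\subsection{The lower bound}

We start with two lemmas. The first is the usual Morse deformation, under a compactness assumption on the top part of the cycles only.

\begin{lemma}\label{l:morse}
Let $V$ be a Morse function on $M$ with $c=c(V)$ finite. Suppose there are $\Gamma_j\in\mathcal C$ such that $\max_{|\Gamma_j|}V\to c$ and all the sets $|\Gamma_j|\cap\{V\ge c\}$ lie in one compact set $\mathcal K$. Then $\mathcal C$ contains a cycle
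\begin{equation}\label{cycle}
\sum_{i=1}^rn_iD_i+\Gamma',\qquad r\ge1,\quad n_i\in\Z\setminus\{0\},
\end{equation}
with the following properties. The $D_i$ are disjoint embedded $d$-discs centered at critical points $z_i$ with $V(z_i)=c$. The restriction of $V$ to $D_i$ has a non-degenerate global maximum at $z_i$. Finally, $V<c$ on $|\Gamma'|$.
\end{lemma}

\begin{proof}
There are finitely many critical points $z_i$ in $\mathcal K\cap\{V=c\}$. Choose disjoint Morse charts $B_i=\{|a|<\epsilon,\ |b|<\epsilon\}$ around them, in which $V=c-|a|^2+|b|^2$. Put $U=\{V<c\}$ and $Y=U\cup\bigcup_iB_i$.

Let $\Theta$ be the time one map of the vector field $-\chi\nabla V$, where $\chi\ge0$ is smooth, compactly supported and equal to $1$ on $\mathcal K$. We claim that $\Theta(|\Gamma_j|)\subset Y$ for large $j$. Otherwise, along a subsequence, there are $y_j\in|\Gamma_j|$ with $\Theta(y_j)\notin Y$. Then $V(y_j)\ge V(\Theta(y_j))\ge c$, so the $y_j$ accumulate at some $y\in\mathcal K$ with $V(y)=V(\Theta(y))=c$. This forces $y=z_i$ for some $i$. But then $\Theta(y_j)\in B_i$ for infinitely many $j$, a contradiction.

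Thus some $\Gamma\in\mathcal C$ is supported in $Y$. By excision,
$$
H_d(Y,U)=\bigoplus_iH_d(B_i,B_i\cap U).
$$
The set $B_i$ is contractible, and $B_i\cap U$ retracts onto the sphere $\{b=0,\ |a|=\epsilon/2\}$. So the $i$-th summand vanishes unless $z_i$ has index $d$, in which case it is generated by $D_i=\{b=0,\ |a|\le\epsilon/2\}$. Hence $\Gamma$ is homologous to a cycle $\sum n_iD_i+\Gamma'$ with $|\Gamma'|\subset U$. If all $n_i$ vanished, we would have $\Gamma'\in\mathcal C$ and $\max_{|\Gamma'|}V<c$, contrary to the definition of $c$.
\end{proof}

\begin{lemma}\label{l:lap}
Let $f$, $\Phi_n$ and $\Phi$ be holomorphic on a neighbourhood of $z\in\C^d$, on which $\Phi_n\to\Phi$ uniformly. Assume $f(z)\neq0$, $\Phi(z)=0$ and $\Phi'(z)=0$. Let $\sigma$ be a smooth embedding of a ball of $\R^d$ with $\sigma(0)=z$, such that $\re\Phi\circ\sigma$ has negative definite Hessian at $0$. Then, for $D=\sigma(\{|s|\le\epsilon\})$ with $\epsilon$ small,
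$$
\Big|\int_Df\e^{n\Phi_n}\dd\zeta\Big|=\e^{o(n)} .
$$
\end{lemma}

\begin{proof}
Let $J=\sigma'(0)$, a complex $d\times d$ matrix. The Hessian $\mathcal H=J^{T}\Phi''(z)J$ of $\Phi\circ\sigma$ has negative definite real part, so it is invertible. Hence $J$ and $\Phi''(z)$ are invertible, and $\Phi_n$ has a critical point $z_n\to z$.

For $\epsilon$ small, $\re\Phi<0$ on $\partial D$. By Stokes' theorem, translating $D$ by $z_n-z$ therefore changes the integral by an exponentially small amount. The phases $\Phi_n(\sigma(s)+z_n-z)-\Phi_n(z_n)$ vanish at $s=0$ together with their gradients, and converge to $\Phi\circ\sigma$ in $C^2$. Their real parts are thus at most $-\kappa|s|^2$ for some $\kappa>0$ and large $n$. Rescale $s$ by $\sqrt n$ and use dominated convergence. The translated integral, multiplied by $n^{d/2}\e^{-n\Phi_n(z_n)}$, tends to
$$
(2\pi)^{-d}f(z)\det J\int_{\R^d}\e^{s\cdot\mathcal Hs/2}\dd s\ne0 .
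$$
Since $\Phi_n(z_n)\to0$, the lemma follows.
\end{proof}

Assume that $\rp$ has all exponential moments. Fix $\delta>0$ and $x$ with $I(x)<\infty$. We have to prove
\begin{equation}\label{lower}
\liminf_{n\to\infty}\frac1n\log\mu_n(nB(x,\delta))\ge c(u_x).
\end{equation}

\noindent\emph{Step 1: perturbing the phase.}
Let $q_1,\dots,q_{4d}$ be the functions
$$
\e^{\ii\zeta_j},\quad\e^{-\ii\zeta_j},\quad1+\e^{\ii\zeta_j},\quad\ii+\e^{\ii\zeta_j}\qquad(1\le j\le d).
$$
Put $Q_l=(1,q_l)\in\C^2$, $P_l=\log\|Q_l\|^2\ge0$ and $P=\sum_lP_l$. The $q_l$ separate the points of $M$, and $P$ has compact sublevel sets. The differentials $\dd P_l$ span every real cotangent space of $M$, because those of $|w|^2$, $|1+w|^2$ and $|\ii+w|^2$ do so on $\C$. For $t\in(0,\infty)^{4d}$ let
$$
V_t=u_x+\sum_lt_lP_l,\qquad|t|=\sum_lt_l .
$$
Then $c(u_x)\le c(V_t)<\infty$. We claim that almost every $t$ has the following properties:
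\begin{enumerate}
\item[(a)] $V_t$ is a Morse function;
\item[(b)] $\varphi$ does not vanish at any critical point of $V_t$;
\item[(c)] $s\mapsto c(V_t+sP)$ has a finite derivative at $s=0$.
\end{enumerate}
By the spanning property, $\mathcal Z=\{(\zeta,t)\in M\times\R^{4d}:\dd V_t(\zeta)=0\}$ is an affine bundle over $M$, of total dimension $4d$. The function $V_t$ is Morse exactly when $t$ is a regular value of the projection $\mathcal Z\to\R^{4d}$, so (a) follows from Sard's theorem. The zero set of $\varphi$ is null in $M$. The part of $\mathcal Z$ above it is therefore null, and so is its projection, which gives (b). Finally, $t\mapsto c(V_t)$ is upper semicontinuous and is non-decreasing in the direction $(1,\dots,1)$. So (c) follows from the theorems of Lebesgue and Fubini.

Fix such a $t$ with $|t|<\delta$, and write $V=V_t$ and $c=c(V)$.

\medskip\noindent\emph{Step 2: compactness.}
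This is the monotonicity trick of \cite{St}. By (c), there is $C$ such that for all large $j$ some $\Gamma_j\in\mathcal C$ satisfies
$$
V+P/j\le c+C/j\quad\text{on }|\Gamma_j| .
$$
Hence $\max_{|\Gamma_j|}V\to c$, and $|\Gamma_j|\cap\{V\ge c\}$ lies in the compact set $\{P\le C\}$. Lemma~\ref{l:morse} provides a cycle \eqref{cycle}. Put $z=z_1$.

\medskip\noindent\emph{Step 3: a test integral.}
Choose $x_n\in\Z^d$ with $x_n-nx$ bounded, and define
$$
Q^{(n)}=\bigotimes_lQ_l^{\otimes\lfloor nt_l\rfloor},\qquad\Xi_n(\zeta)=\e^{\ii x_n\cdot\zeta}K_n(\zeta)\otimes Q^{(n)}(\zeta).
$$
Then $n^{-1}\log\|\Xi_n\|^2\to V$ locally uniformly on $M$. We can write $Q^{(n)}=\sum_{|y|\le n|t|}Q^{(n)}_y\e^{\ii y\cdot\zeta}$, and $\sum_y\|Q^{(n)}_y\|^2\le5^{n|t|}$ because $\|Q_l\|^2\le5$ on $\T^d$. By \eqref{mun} and the Cauchy--Schwarz inequality, for large $n$,
$$
\Big\|\int_{\T^d}\varphi\otimes\Xi_n\,\dd\xi\Big\|^2=\Big\|\sum_y\Psi_{n,x_n+y}\otimes Q^{(n)}_y\Big\|^2\le5^{n|t|}\mu_n(nB(x,\delta)).
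$$
Consequently the scalar holomorphic function
$$
F_n(\zeta)=\langle\varphi(z),\varphi(\zeta)\rangle\,\frac{\langle\Xi_n(z),\Xi_n(\zeta)\rangle}{\|\Xi_n(z)\|^2}
$$
satisfies
\begin{equation}\label{test}
\Big|\int_{\T^d}F_n\,\dd\xi\Big|^2\le\e^{-nc+o(n)}\,5^{n|t|}\mu_n(nB(x,\delta)).
\end{equation}

\noindent\emph{Step 4: only one saddle contributes.}
We evaluate the integral in \eqref{test} on the cycle \eqref{cycle}. The Cauchy--Schwarz inequality in each tensor factor gives, on compact sets,
$$
|F_n(\zeta)|\le C\,\frac{\|\Xi_n(\zeta)\|}{\|\Xi_n(z)\|}\prod_l\Big(\frac{|\langle Q_l(z),Q_l(\zeta)\rangle|}{\|Q_l(z)\|\,\|Q_l(\zeta)\|}\Big)^{\lfloor nt_l\rfloor}.
$$
On the cycle $V\le c$, so the first ratio is at most $\e^{o(n)}$. If $\zeta\ne z$, then $Q_l(\zeta)$ is not parallel to $Q_l(z)$ for some $l$. By compactness, $F_n$ is exponentially small on $|\Gamma'|$, on the $D_i$ with $i\ne1$, and on $D_1$ outside any neighbourhood of $z$.

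On a small ball around $z$, the quotients
$$
\frac{\langle K(z+g),K(\zeta+g)\rangle}{\|K(z+g)\|^2}\quad(g\in G),\qquad\frac{\langle Q_l(z),Q_l(\zeta)\rangle}{\|Q_l(z)\|^2}
$$
are uniformly close to $1$. Taking their principal logarithms, we write
$$
F_n(\zeta)=\langle\varphi(z),\varphi(\zeta)\rangle\,\e^{n\Phi_n(\zeta)},\qquad\Phi_n(z)=0 .
$$
By \eqref{birk}, the holomorphic functions $\Phi_n$ converge uniformly to some $\Phi$. By the Cauchy--Schwarz inequality, $2\re\Phi\le V-c$, with equality at $z$. Since $z$ is critical for $V$, it is critical for $\re\Phi$, hence for $\Phi$. Moreover the Hessian of $2\re\Phi$ at $z$ is at most that of $V$, so it is negative definite along $D_1$. In view of (b), Lemma~\ref{l:lap} applies, and the left side of \eqref{test} is $\e^{o(n)}$. Therefore
$$
\liminf_{n\to\infty}\frac1n\log\mu_n(nB(x,\delta))\ge c-|t|\log5\ge c(u_x)-|t|\log5 .
$$
Since $|t|$ can be taken arbitrarily small, this proves \eqref{lower} and Theorem~\ref{t:main}.\qed

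\subsection{Proof of Proposition \ref{p:rate}}

As $I$ does not depend on $\rp$, we may start the particle at the origin, so that $\nu=\dd\xi$. Every $x\in\bar v(\T^d)$ then lies in the support of the limit law in Part 1, and the upper bound forces $I(x)=0$.

Let $x\notin\bar v(\T^d)$. We have $u(\xi+\ii\eta/2)=\eta\cdot\bar v(\xi)+O(|\eta|^2)$. On the cycle $\eta=\epsilon(x-\bar v(\xi))$ this gives $u_x=-\epsilon|x-\bar v(\xi)|^2+O(\epsilon^2)$, which is negative for small $\epsilon>0$. Thus $I(x)>0$.

By \eqref{cgf} and Varadhan's lemma \cite{DZ}, $e=I^*$, so $e^*$ is the closed convex envelope of $I$. If $u$ does not depend on $\xi$, then $e$ is smooth. The G\"artner--Ellis theorem \cite{DZ} then gives an LDP with rate function $e^*$, and $I=e^*$ by uniqueness of rate functions.\qed

\section{Resonant and almost resonant fields}\label{s:res}

We now prove Theorem~\ref{t:sharp}, so $\ra$ is not a multiple of the identity. We first transfer the lower bound of Lemma~\ref{l:four} from complex couplings to self-adjoint ones.

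\begin{lemma}\label{l:real}
Let the field be non-resonant, and let $\ell_j=\ell(k_j)\to\infty$. Then
$$
\Lambda(h)=\limsup_{j\to\infty}\big(\ell_j!\,|\hat v(k_j)|\big)^{1/\ell_j}
$$
is positive almost everywhere on $\hh$ and is not essentially bounded.
\end{lemma}

\begin{proof}
Identify $\hh$ with $\R^D$. The functions $\lambda_j=\ell_j^{-1}\log(\ell_j!\,|\hat v(k_j)|)$ are plurisubharmonic on $\C^D$, and by Lemma~\ref{l:four},
$$
\lambda_j(z)\le C+\log(1+|z|)+C\ell_j^{-1}\sum_i|\im z_i| .
$$
If a subharmonic function $f$ on $\C$ satisfies $f(w)\le C'+\log(1+|w|)+\epsilon|\im w|$, then in each half plane $f-\epsilon|\im w|$ is at most the Poisson integral of $f|_\R$. This is the maximum principle applied to $f-\epsilon|\im w|-\log|w\pm\ii|$, which is bounded above. We use it in each variable in turn. If no $z_i$ is real, we get
$$
\lambda_j(z)\le\int_{\R^D}\lambda_j\,\dd\pi_z+C\ell_j^{-1}\sum_i|\im z_i|,
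$$
where $\pi_z$ is a product of Cauchy laws. By Fatou's lemma, $\limsup_j\lambda_j(z)\le\int\log\Lambda\,\dd\pi_z$.

If either assertion were false, there would thus be $L<\infty$ with $\limsup_j\lambda_j\le L$ almost everywhere on $\C^D$. Then $(\lambda_j-L)_+\to0$ in $L^1_{\rm loc}$, and the sub-mean inequality gives $\limsup_j\max_{\mathcal K_R}\lambda_j\le L$ for every $R$. By Part 3 of Lemma~\ref{l:four}, $\log(c_0R)\le L$ for every $R$, which is impossible.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:sharp}.}
Suppose first that the field is resonant, and choose $k$ with $k\cdot\omega\in2\pi\Z$ and $\ell(k)\ge3$. Then $\hat v(k)$ is also the $k$-th Fourier coefficient of $\bar v$. By Lemma~\ref{l:four} and analyticity, it is non-zero for almost every $h$. For such $h$, the function $\bar v$ is real analytic and not constant, so its law under $\nu$ has no atoms. By Part 1 of Theorem~\ref{t:main}, the motion is not diffusive, whatever the initial state.

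Now let the field be non-resonant, and put $Z_n=(v_n-n\bar v)/\sqrt n$. If the motion is diffusive, then $w=\bar v$ by Part 1 of Theorem~\ref{t:main}. By Lemma~\ref{l:char},
$$
\e^{-\ii\sqrt n\,s\cdot\bar v}\chi_n(s/\sqrt n)-\e^{-s\cdot\bar\Sigma s/2}\int\e^{\ii s\cdot Z_n}\dd\nu\to0
$$
locally uniformly in $s$. Tightness is equivalent to equicontinuity of the characteristic functions at $0$. So diffusive motion implies that $(Z_n)$ is tight under $\nu$.

Since \eqref{A} fails, there is a sequence $k_j$ with $\ell_j\to\infty$ and $\ell_j^2\|k_j\cdot\omega\|_\T^{1/\ell_j}\to a<\infty$. Let $h\in\hh$ and $B>0$ satisfy $\Lambda(h)>\e^B\sqrt a$. As $\ell!\le\ell^\ell$, there are $\kappa>0$ and a subsequence, whose index we drop, along which
\begin{equation}\label{big}
|\hat v(k)|\ge(\kappa/\ell)^\ell,\qquad|\hat v(k)|\ge\e^{B\ell}\|k\cdot\omega\|_\T^{1/2}.
\end{equation}
Consider the times $n=\lfloor\e^{2B\ell}|\hat v(k)|^{-2}\rfloor$. They tend to infinity, and $n\|k\cdot\omega\|_\T\le1$. Hence, for large $\ell$,
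$$
|\hat Z_n(k)|=\frac{|\hat v(k)|}{\sqrt n}\Big|\frac{\sin(nk\cdot\omega/2)}{\sin(k\cdot\omega/2)}\Big|\ge\frac2\pi\sqrt n\,|\hat v(k)|\ge\frac12\e^{B\ell}.
$$
On the other hand, \eqref{big} and Lemma~\ref{l:four} give, with $C$ depending on $h$,
$$
\sum_{\ell(k')>2\ell}|\hat Z_n(k')|\le\sqrt n\sum_{\ell(k')>2\ell}|\hat v(k')|\le\e^{B\ell}(\ell/\kappa)^\ell\frac{C^\ell}{(2\ell)!}\to0 .
$$
Let $R_S=\max_{y\in S}|y|_\infty$ and $\Delta=2R_S\ell$. Up to a uniform error $o(1)$, some component of $Z_n$ is therefore a trigonometric polynomial $f$ with frequencies in $[-\Delta,\Delta]^d$, whose largest coefficient has modulus $L\ge\e^{B\ell}/(2\sqrt d)$.

Mahler's inequality \cite{Ma} states that each coefficient of a polynomial of degree at most $n_i$ in the $i$-th variable is bounded by $2^{n_1+\dots+n_d}$ times the geometric mean of its modulus on the unit torus. Here it reads $\log L\le2d\Delta\log2+\int\log|f|\,\dd\xi$. The non-negative function $\log\big((2\Delta+1)^dL/|f|\big)$ thus has integral at most $3dR_S\ell$ for large $\ell$. For fixed $r$, it is at least $B\ell-O(1)$ on $\{|Z_n|\le r\}$. By Markov's inequality, along our sequence of times,
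\begin{equation}\label{small}
\limsup\int_{\{|Z_n|\le r\}}\dd\xi\le\frac{3dR_S}B\qquad\text{for every }r>0 .
\end{equation}

By Lemma~\ref{l:real}, $\Lambda(h)>\e^{3dR_S}\sqrt a$ on a set of positive measure. On this set we can take $B>3dR_S$, and \eqref{small} shows that $(Z_n)$ is not tight under $\dd\xi$. This proves Part 1.

If the lower limit in \eqref{A} is $0$, we can take $a=0$. For almost every $h$ we have $\Lambda(h)>0$, so $B$ is arbitrary. Given $\nu$, absolute continuity allows us to choose $B$ such that all sets of measure at most $4dR_S/B$ have $\nu$-measure less than $1/2$. By \eqref{small}, $(Z_n)$ is not tight under $\nu$. This proves Part 2.\qed

\end{document}
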